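\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\wt}{\widetilde}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bf A Short Proof of the Pfaffian Formula for Correlation
  Functions of Asymmetric Real Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Borodin and
Sinclair that the correlation functions of an ensemble of asymmetric
real matrices with arbitrary weight are Pfaffians of a $2\times2$
matrix kernel. Each correlation function is the top coefficient of a
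single exponential in an exterior algebra, and one Schur complement
produces the kernel. The same argument evaluates the partition
function and extends to matrices of odd size.
\end{abstract}

\noindent The spectrum of a random real matrix consists of a random
number of real points and a random number of conjugate pairs. Its
correlation functions are therefore sums of multiple integrals of
different dimensions. Borodin and Sinclair \cite{BS} proved that, for
every ensemble of even size defined by a weight, each such sum is a
single Pfaffian. Forrester and Nagao \cite{FN} and Sommers \cite{So}
found formulas of this kind for Ginibre's real ensemble at about the
same time.

The proofs of this theorem known to us pass through a generating
function. In \cite{BS} the weight is perturbed by point masses with
indeterminate coefficients. The perturbed partition function is
evaluated by an identity of Sinclair \cite{Si1}, transformed by the
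Pfaffian Cauchy--Binet formula of Rains \cite{Ra}, and expanded in
principal sub-Pfaffians. It is then expanded again from its
definition, and the two sets of coefficients are compared. The route
presented in the survey \cite{BF} follows Tracy and Widom \cite{TW}
through a Fredholm Pfaffian and its functional derivatives. Sommers
and Wieczorek \cite{SW} compute the generating functional with
Grassmann variables and extract the correlations by a diagram
expansion.

We compute the correlation function itself. Each prescribed real
eigenvalue becomes an atom of the measure on the line, and this atom
carries a new anticommuting generator. A term of top degree contains
the generator exactly once, so it has an eigenvalue at the prescribed
place. One exponential identity then performs all the integrations and
the sum over the number of real eigenvalues. The formula for the
partition function is not an input: it is the case in which no
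eigenvalue is prescribed. About Pfaffians we assume only their
definition and the rule
$\Pf(\mathbf{BGB}^{\tp})=\det\mathbf B\,\Pf\mathbf G$.
Sections~\ref{sec:weight}--\ref{sec:kernel} set up the statement, and
the proof occupies Sections~\ref{sec:main} and~\ref{sec:proofs}.

\vspace{.5cm}

\noindent{\it Attribution.} Lemma~\ref{lem:exp} is de Bruijn's formula
\cite{dB}, and its connection with shuffles is developed in \cite{LT}.
The joint density is written as a product of Grassmann variables in
\cite{SW}. Atoms at the prescribed points, with scalar masses, appear
in \cite{BS}, and our matrix $\mathbf G$ is a simplification of the
block matrix that underlies the Cauchy--Binet step there. The work
closest in outline is that of Kieburg \cite{Ki} on the Wilson
ensembles. He obtains their correlation functions as bordered Pfaffians
from extensions of de Bruijn's theorem proved for that purpose, and
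then inverts the moment block; see also \cite{KG}. Thus neither the
border nor the Schur complement is new. Our contribution is the proof
of Lemma~\ref{lem:border}, in which atoms carrying generators produce
the border from the ordinary de Bruijn formula. It needs no partial
integration theorem, no Pfaffian form of the joint density, and no
distributional kernel for the conjugate pairs.

\section{Point Processes Defined by a Weight}
\label{sec:weight}

Fix an even integer $N\geq2$ and a Borel function
$w:\C\to[0,\infty)$. Put $\C_*=\C\setminus\R$, and let
$\lambda=\lambda_1+\lambda_2$ be the sum of Lebesgue measure on $\R$
and Lebesgue measure on $\C_*$. For $L+2M=N$ and
$(\bs\alpha,\bs\beta)\in\R^L\times\C_*^M$, set
\[
W(\bs\alpha,\bs\beta):=\prod_{j=1}^L w(\alpha_j)\prod_{k=1}^M w(\beta_k)
\;\big|\Delta(\alpha_1,\ldots,\alpha_L,\beta_1,\overline{\beta_1},
\ldots,\beta_M,\overline{\beta_M})\big|,
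\]
where $\Delta(\bs\gamma)=\prod_{n<n'}(\gamma_{n'}-\gamma_n)$. Let
$\{\bs\alpha,\bs\beta\}$ be the multiset formed by the $\alpha_j$ and
the upper half plane member of each pair
$\beta_k,\overline{\beta_k}$. The point process $\mathcal P^w$ of
\cite{BS} is defined by
\begin{equation}
\label{eq:process}
\int F\,d\mathcal P^w=\frac1Z\sum_{L+2M=N}\frac1{L!\,M!}
\int_{\R^L}\int_{\C_*^M}F\{\bs\alpha,\bs\beta\}\,
W(\bs\alpha,\bs\beta)\,d\bs\beta\,d\bs\alpha .
\end{equation}
The integrals are with respect to Lebesgue measure, and the partition
function $Z$ is the normalizing constant. Our only hypothesis is
$0<Z<\infty$.

The process does not change if $w(\gamma)$ is replaced by
$\frac12(w(\gamma)+w(\overline\gamma))$, so we may assume that
$w(\overline\gamma)=w(\gamma)$. Choose a Borel \emph{root function}
$\rho:\C\to\C$, meaning that
\[
\rho(x)=w(x)\quad(x\in\R),\qquad
\rho(z)\rho(\overline z)=w(z)\quad(z\in\C_*).
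\]
One can always take $\rho=\sqrt w$ on $\C_*$. Ginibre's real ensemble
has $\rho(\gamma)=e^{-\gamma^2/2}\erfc(\sqrt2\,|\im\gamma|)^{1/2}$
\cite{LS,Ed}. Weights vanishing on $\C_*$ give the $\beta=1$ Hermitian
ensembles.

\section{Correlation Functions as Integrals}
\label{sec:corr}

Given a Borel function $\varphi\geq0$ on $\R^\ell\times\C_*^m$, let
$F_\varphi(\xi)$ be the sum of $\varphi(\mathbf x,\mathbf z)$ over all
$(\mathbf x,\mathbf z)$ with $\{\mathbf x,\mathbf z\}\subseteq\xi$. The
$\ell,m$--correlation function $R_{\ell,m}$ is characterized by
$\int\varphi R_{\ell,m}\,d\mathbf z\,d\mathbf x
=\int F_\varphi\,d\mathcal P^w$ for all such $\varphi$.

Where $W(\bs\alpha,\bs\beta)\neq0$, the sum
$F_\varphi\{\bs\alpha,\bs\beta\}$ has
$2^m\frac{L!}{(L-\ell)!}\frac{M!}{(M-m)!}$ terms. They contribute
equally to \eqref{eq:process}, because $W$ is unchanged by permuting
the $\alpha_j$ and by permuting or conjugating the $\beta_k$. Writing
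$\vee$ for concatenation, we obtain
\begin{equation}
\label{eq:R}
Z R_{\ell,m}(\mathbf x,\mathbf z)=
\sum_{\substack{L+2M=N\\ L\geq\ell,\ M\geq m}}
\frac{2^m}{(L-\ell)!\,(M-m)!}
\int\limits_{\R^{L-\ell}}\int\limits_{\C_*^{M-m}}
W(\mathbf x\vee\bs\alpha,\mathbf z\vee\bs\beta)\,d\bs\beta\,d\bs\alpha .
\end{equation}
We use this version of the density. In particular $R_{0,0}=1$.

\section{The Matrix Kernel}
\label{sec:kernel}

Let $q_0,\ldots,q_{N-1}$ be any monic real polynomials with
$\deg q_n=n$, and put $\wt q_n=\rho q_n$. For $x\in\R$ and $z\in\C_*$
define
\[
\epsilon g(x):=\frac12\int_\R g(s)\sgn(s-x)\,ds,\qquad
\epsilon g(z):=i\sgn(\im z)\,g(\overline z).
\]
Let $\mathbf U$ be the antisymmetric $N\times N$ matrix with entries
\[
U_{n,n'}:=\int_\C\big(\wt q_n\cdot\epsilon\wt q_{n'}
-\wt q_{n'}\cdot\epsilon\wt q_n\big)\,d\lambda .
\]

\begin{rem}
These integrals converge because $Z<\infty$. If $w$ is not null on
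$\R$, fix all variables but one in the term $L=N$ of $Z$. Tonelli's
theorem yields two disjoint sets of $N-1$ points $\alpha_j$, for each
of which $w(x)\prod_j|x-\alpha_j|$ is integrable. Adding the two
functions shows that $w(x)(1+|x|)^{N-1}$ is integrable on $\R$. The
same argument, applied to the term with the largest $M$, shows that
$w(z)|\im z|(1+|z|)^{2N-4}$ is integrable on $\C_*$. A multiple of this
function dominates the integrand of $U_{n,n'}$ there.
\end{rem}

Lemma~\ref{lem:border} will show that $\mathbf U$ is invertible. With
$[\mu_{n,n'}]=\mathbf U^{-\tp}=-\mathbf U^{-1}$, set
\begin{align*}
DS_N(\gamma,\gamma')&:=2\sum_{n,n'}\mu_{n,n'}\,
  \wt q_n(\gamma)\,\wt q_{n'}(\gamma'),\\
S_N(\gamma,\gamma')&:=2\sum_{n,n'}\mu_{n,n'}\,
  \wt q_n(\gamma)\,\epsilon\wt q_{n'}(\gamma'),\\
IS_N(\gamma,\gamma')&:=2\sum_{n,n'}\mu_{n,n'}\,
  \epsilon\wt q_n(\gamma)\,\epsilon\wt q_{n'}(\gamma').
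\end{align*}
Let $\mathcal E(\gamma,\gamma')$ be $\frac12\sgn(\gamma-\gamma')$ if
both arguments are real, and $0$ otherwise. The kernel is
\[
K_N(\gamma,\gamma'):=\begin{bmatrix}
DS_N(\gamma,\gamma')&S_N(\gamma,\gamma')\\
-S_N(\gamma',\gamma)&IS_N(\gamma,\gamma')+\mathcal E(\gamma,\gamma')
\end{bmatrix}.
\]

\begin{rem}
In \cite{BS} the definition of $\wt q_n$ is printed as $wq_n$. Off the
real line this must be read as $\rho q_n$, which is what is used there
for Ginibre's ensemble. Indeed, for $N=2$ one finds
$R_{0,1}(z)=4|\im z|\,w(z)/Z$ and
$S_2(z,z)=4|\im z|\,\rho(z)\rho(\overline z)/Z$.
\end{rem}

\section{Correlation Functions as Pfaffians}
\label{sec:main}

\begin{thm}[Borodin--Sinclair]
\label{thm:main}
For all $\ell,m\geq0$, $\mathbf x\in\R^\ell$ and $\mathbf z\in\C_*^m$,
\[
R_{\ell,m}(\mathbf x,\mathbf z)=\Pf\begin{bmatrix}
K_N(x_j,x_{j'})&K_N(x_j,z_{k'})\\
K_N(z_k,x_{j'})&K_N(z_k,z_{k'})
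\end{bmatrix};\qquad
\begin{array}{l}
j,j'=1,\ldots,\ell;\\ k,k'=1,\ldots,m.
\end{array}
\]
\end{thm}

Put $T=\ell+m$ and $(y_1,\ldots,y_T)=\mathbf x\vee\mathbf z$, so that
the matrix in the theorem is $\mathbf K=[K_N(y_t,y_{t'})]$. Let
$\mathbf A$ be the $N\times2T$ matrix whose columns $2t-1$ and $2t$ are
$(\wt q_n(y_t))_n$ and $(\epsilon\wt q_n(y_t))_n$. Let $\mathbf E$ be
the $2T\times2T$ matrix with $2\times2$ blocks
$\operatorname{diag}(0,\mathcal E(y_t,y_{t'}))$. Define
\[
\mathbf G:=\begin{bmatrix}
\mathbf U&-2\mathbf A\\ 2\mathbf A^{\tp}&-2\mathbf E
\end{bmatrix}.
\]

\begin{lemma}
\label{lem:border}
If the $x_j$ are distinct, then
$\Pf\mathbf G=(-2)^T Z\,R_{\ell,m}(\mathbf x,\mathbf z)$. In particular
$\Pf\mathbf U=Z$.
\end{lemma}

We first deduce the theorem, and prove the lemma in
Section~\ref{sec:proofs}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If two of the $x_j$ coincide, then \eqref{eq:R} vanishes and
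$\mathbf K$ has two equal rows, so both sides are $0$. Suppose they are
distinct. Since $\Pf\mathbf U=Z>0$, the matrix $\mathbf U$ is
invertible, and the definition of the kernel reads
$\mathbf K=\mathbf E-2\mathbf A^{\tp}\mathbf U^{-1}\mathbf A$. Hence
\[
\mathbf{BGB}^{\tp}=\begin{bmatrix}\mathbf U&0\\0&-2\mathbf K\end{bmatrix}
\qquad\text{for}\qquad
\mathbf B=\begin{bmatrix}\mathbf I&0\\
-2\mathbf A^{\tp}\mathbf U^{-1}&\mathbf I\end{bmatrix}.
\]
As $\det\mathbf B=1$, this gives
$\Pf\mathbf G=(-2)^T Z\Pf\mathbf K$. Compare with
Lemma~\ref{lem:border}.
\end{proof}

\section{Proofs}
\label{sec:proofs}

We work in a complex exterior algebra on finitely many ordered
generators $g_1,g_2,\ldots$. Elements of degree one anticommute and
square to zero, and elements of even degree are central. By definition,
the Pfaffian of an antisymmetric matrix $[G_{j,k}]$ indexed by the
generators is the coefficient of the ordered product of all the
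generators in $\exp\big(\sum_{j<k}G_{j,k}\,g_jg_k\big)$.

\subsection{An Exponential Formula for Ordered Integrals}

\begin{lemma}
\label{lem:exp}
Let $\sigma$ be a locally finite Borel measure on $\R$, possibly with
atoms, and let $f$ be a $\sigma$-integrable function with values of
degree one. Put $J_0=1$ and
\[
J_L:=\int_{s_1<\cdots<s_L}f(s_1)\cdots f(s_L)\,
d\sigma(s_1)\cdots d\sigma(s_L).
\]
Then $\exp J_2=\sum_{L\text{ even}}J_L$.
\end{lemma}

\begin{proof}
Let $L\geq2$ be even, and write $J_2J_{L-2}$ as an $L$-fold integral.
The integrand vanishes where two variables coincide, since $f(s)^2=0$.
Elsewhere, sort the variables. The region in which the two variables of
$J_2$ land in positions $j<k$ contributes $(-1)^{k-j-1}J_L$. For fixed
$k$, the sum of these signs over $j<k$ is $1$ if $k$ is even and $0$ if
$k$ is odd. Thus $J_2J_{L-2}=(L/2)J_L$, and by induction
$J_L=J_2^{L/2}/(L/2)!$.
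\end{proof}

\subsection{The Proof of Lemma~\ref{lem:border}}

Name the generators $e_0,\ldots,e_{N-1},a_1,b_1,\ldots,a_T,b_T$, in the
order of the rows of $\mathbf G$. Put
\[
v:=\sum_{n=0}^{N-1}\wt q_n\,e_n,\qquad
p(z):=v(z)\,\epsilon v(z)=i\sgn(\im z)\,v(z)v(\overline z)
\quad(z\in\C_*),
\]
where $\epsilon$ acts on the coefficients.

\medskip\noindent{\it Step 1: the density is a product.}
The $q_n$ are monic, so
$v(\gamma_1)\cdots v(\gamma_N)
=\Delta(\bs\gamma)\prod_n\rho(\gamma_n)\,e_0\cdots e_{N-1}$.
Take $\bs\gamma=(s_1,\ldots,s_L,\beta_1,\overline{\beta_1},\ldots,
\beta_M,\overline{\beta_M})$ with $s_1<\cdots<s_L$ real. Apart from the
factors $\overline{\beta_k}-\beta_k$, the factors of
$\Delta(\bs\gamma)$ are positive or come in conjugate pairs. Since
$i\sgn(\im\beta)(\overline\beta-\beta)=|\overline\beta-\beta|$, we get
\begin{equation}
\label{eq:product}
v(s_1)\cdots v(s_L)\,p(\beta_1)\cdots p(\beta_M)
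=W(\mathbf s,\bs\beta)\,e_0\cdots e_{N-1}.
\end{equation}

\medskip\noindent{\it Step 2: the exponential factors.}
The Pfaffian of $\mathbf G$ is the top coefficient of $\exp Q$, where
\[
Q=\int_\C v\,\epsilon v\,d\lambda
+2\sum_{t=1}^T\big(a_t\,v(y_t)+b_t\,\epsilon v(y_t)\big)
-2\sum_{j<j'\leq\ell}\mathcal E(x_j,x_{j'})\,b_jb_{j'}.
\]
Apply Lemma~\ref{lem:exp} with
\[
\sigma=\lambda_1+\sum_{j=1}^\ell\delta_{x_j},\qquad
f(x_j)=b_j,\qquad f=v\ \text{ elsewhere on }\R .
\]
Splitting $J_2$ according to whether none, one or both of its variables
lie at atoms gives
\begin{align*}
J_2&=\int_{s<s'}v(s)v(s')\,ds\,ds'
+\sum_{j=1}^\ell b_j\Big(\int_{x_j}^\infty v-\int_{-\infty}^{x_j}v\Big)
+\sum_{x_j<x_{j'}}b_jb_{j'}\\
&=\int_\R v\,\epsilon v\,d\lambda_1
+2\sum_{j=1}^\ell b_j\,\epsilon v(x_j)
-2\sum_{j<j'\leq\ell}\mathcal E(x_j,x_{j'})\,b_jb_{j'}.
\end{align*}
All of these terms occur in $Q$. The remaining terms of $Q$ are
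$P:=\int_{\C_*}p\,d\lambda_2$, the $2a_tv(y_t)$, and the
$2b_t\epsilon v(y_t)$ with $t>\ell$. Terms of the last two kinds square
to zero, so
\begin{equation}
\label{eq:factor}
\exp Q=\Big(\sum_{L\text{ even}}J_L\Big)
\Big(\sum_{r\geq0}\frac{P^r}{r!}\Big)
\prod_{t=1}^T\big(1+2a_t\,v(y_t)\big)
\prod_{t=\ell+1}^T\big(1+2b_t\,\epsilon v(y_t)\big).
\end{equation}

\medskip\noindent{\it Step 3: the part of top degree.}
A term of top degree contains every generator. Each $a_t$, and each
$b_t$ with $t>\ell$, occurs in only one factor of \eqref{eq:factor}, so
we may drop every $1$ from the two products. The generators
$b_1,\ldots,b_\ell$ must come from $J_L$, so only tuples
$s_1<\cdots<s_L$ containing all the $x_j$ contribute. Such a tuple is
the increasing rearrangement of $\mathbf x\vee\bs\alpha$ with
$\alpha_1<\cdots<\alpha_{L-\ell}$, and on these tuples the product
measure $\sigma^L$ is $d\bs\alpha$.

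In each surviving term, exchange $b_t$ with the factor $v(y_t)$
standing next to $a_t$, for every $t$. An exchange of two factors of
degree one costs a sign. The exchanges therefore turn
\begin{align*}
2a_t\,v(y_t)&\quad\text{into}\quad-2a_tb_t,\\
f(s_1)\cdots f(s_L)&\quad\text{into}\quad v(s_1)\cdots v(s_L),\\
2b_t\,\epsilon v(y_t)&\quad\text{into}\quad 2p(y_t)\qquad(t>\ell).
\end{align*}
Write $r=M-m$. The degree in the $e_n$ is $L+2M$, so the top part of
$\exp Q$ is $(-2)^T a_1b_1\cdots a_Tb_T$ times
\[
\sum_{\substack{L+2M=N\\ L\geq\ell,\ M\geq m}}\frac{2^m}{(M-m)!}
\int\limits_{\alpha_1<\cdots<\alpha_{L-\ell}}\;\int\limits_{\C_*^{M-m}}
v(s_1)\cdots v(s_L)\prod_{k=1}^m p(z_k)\prod_{k=1}^{M-m}p(\beta_k)
\,d\bs\beta\,d\bs\alpha .
\]
By \eqref{eq:product} the integrand equals
$W(\mathbf x\vee\bs\alpha,\mathbf z\vee\bs\beta)\,e_0\cdots e_{N-1}$.
It is symmetric in $\bs\alpha$, so we may remove the ordering and divide
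by $(L-\ell)!$. By \eqref{eq:R} the sum is then
$ZR_{\ell,m}(\mathbf x,\mathbf z)\,e_0\cdots e_{N-1}$, which proves the
lemma. \qed

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}
\section{Correlation Functions for Odd $N$}

Odd $N$ is not covered in \cite{BS}; it was treated later in
\cite{SW,FM,Si2}. It follows from our proof by adding one atom. As in
\cite{SW} we use one extra generator, and as in \cite{FM} we place a
particle at infinity.

Keep Sections~\ref{sec:weight} and~\ref{sec:corr}. In
Section~\ref{sec:kernel} add an index $n=N$, with the conventions
\[
\wt q_N:=0,\qquad \epsilon\wt q_N:=\tfrac12\mathbf 1_\R,\qquad
U_{n,N}=-U_{N,n}:=\int_\R\wt q_n\,d\lambda_1\quad(0\leq n\leq N).
\]

\begin{thm}
With these conventions, Theorem~\ref{thm:main} and
Lemma~\ref{lem:border} hold for odd $N$.
\end{thm}

\begin{proof}
Insert a generator $e_N$ after $e_{N-1}$, and leave $v$ and $p$
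unchanged. Give $\sigma$ a further unit atom at $+\infty$, with
$f(+\infty)=e_N$. Lemma~\ref{lem:exp} still applies, since its proof
uses only the order of the points. The new atom adds
$\big(\int_\R v+\sum_{j\leq\ell}b_j\big)e_N$ to $J_2$. This is exactly
what the new row and column of $\mathbf G$ add to $Q$, so
\eqref{eq:factor} remains true. In top degree $e_N$ must appear, so
each contributing tuple consists of an odd number of real points
followed by $+\infty$. Step~3 now proceeds as before, with
\eqref{eq:product} multiplied on the right by $e_N$. The deduction of
Theorem~\ref{thm:main} is unchanged.
\end{proof}

\end{document}
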